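\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Failure of the finite-genus conjecture]{Admissible boundary values for the focusing nonlinear Schr\"odinger equation: failure of the finite-genus conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Schr\"odinger equation on the half-line with a Dirichlet value that tends to $\alpha e^{i\omega t}$. For the focusing equation with $-6\alpha^2<\omega<\alpha^2$, the Neumann value cannot tend to a single exponential, and it has been conjectured that theta functions of finite genus appear instead. We prove that this never happens, for any $\omega$ in this range, any genus, and any solution. The key step is a rigidity theorem, valid for both signs of the nonlinearity: a finite-genus solution whose Dirichlet value is a single exponential has constant mass flux through the boundary. For $\omega$ close to $-6\alpha^2$ we also exhibit a behavior that does occur. We construct an admissible Neumann value $c(t)e^{i\omega t}$ with $c$ periodic, which is not of finite genus, and compute its frequency and amplitude to leading order.
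\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15, 37K20.}

\noindent
{\small{\sc Keywords}: Initial-boundary value problem, Dirichlet to Neumann map, finite-genus solution, long-time asymptotics.}

\section{Introduction}
Once a solution of an integrable PDE has been represented by a Riemann--Hilbert (RH) problem, its behavior for large $t$ can often be found by the method of Deift and Zhou \cite{DZ}. On the half-line, such a representation is supplied by the unified transform \cite{F,FIS}. For the nonlinear Schr\"odinger (NLS) equation it involves both the Dirichlet and the Neumann value, although only one of them can be prescribed. If the Dirichlet value does not decay, the first task is therefore to find out what the Neumann value does.

The basic example is a Dirichlet value which tends to a single exponential,
\begin{align}\label{single}
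q(0,t)\sim\alpha e^{i\omega t},\qquad t\to\infty,\quad \alpha>0,\quad\omega\in\R.
\end{align}
For the focusing NLS, Boutet de Monvel, Its, Kotlyarov, and Shepelsky \cite{BIK,BKS} found that (\ref{single}) is compatible with $q_x(0,t)\sim ce^{i\omega t}$ precisely when
\begin{subequations}\label{known}
\begin{align}
& c=\pm\alpha\sqrt{\omega-\alpha^2},\qquad \omega\geq\alpha^2,\qquad\text{or}\\
& c=i\alpha\sqrt{2\alpha^2-\omega},\qquad \omega\leq-6\alpha^2.\label{knownb}
\end{align}
\end{subequations}
For the defocusing NLS, Lenells \cite{L} showed that $(\alpha,\omega,c)$ must lie in one of five families; the admissibility of one of them is established in \cite{FLQ}. General periodic boundary values are considered in \cite{LF1,LF2}.

The list (\ref{known}) leaves out the interval
\begin{align}\label{range}
-6\alpha^2<\omega<\alpha^2.
\end{align}
On the basis of numerical experiments, it has been conjectured that in this range the single exponentials are replaced by theta functions of finite genus; see \cite{BKSZ} and the introduction of \cite{LF1}. The recent survey \cite{AK} lists the problem as open.

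The purpose of this paper is to disprove the conjecture throughout (\ref{range}), and to exhibit an alternative near the left end of the interval. We first continue an arbitrary finite-genus pair to complex time. If its Dirichlet value is $\alpha e^{i\omega t}$, the mass flux turns out to have no poles, and Nevanlinna theory then shows that the flux is constant. The spectrum of the $t$-part of the Lax pair is consequently the preimage of a symmetric set under a quartic polynomial. In the range (\ref{range}), this symmetry is incompatible with decay as $x\to\infty$. The last step extends the idea, used in \cite{BKS,L,LF1}, that a branch cut inside the domain $D_1$ of the global relation is forbidden.

The results are stated in Section \ref{mainsec}. Section \ref{eigensec} collects the facts that we need about eigenfunctions, and Sections \ref{rigidsec}--\ref{existsec} contain the proofs.

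\section{Main Results}\label{mainsec}
Consider
\begin{align}\label{nls}
iq_t+q_{xx}-2\lambda|q|^2q=0,\qquad x>0,\quad t>0,
\end{align}
with $\lambda=-1$ (focusing) or $\lambda=1$ (defocusing). We write $g_0(t)=q(0,t)$ and $g_1(t)=q_x(0,t)$. The first definition follows \cite{L}.

\begin{definition}
By a {\it solution in the quarter plane} we mean a smooth map $t\mapsto q(\cdot,t)$ from $[0,\infty)$ to the Schwartz class $\mathcal S([0,\infty))$ which satisfies (\ref{nls}). A pair $\{g_0^b,g_1^b\}$ is {\it asymptotically admissible} if some such solution has $g_j(t)-g_j^b(t)=O(t^{-7/2})$ as $t\to\infty$, $j=0,1$.
\end{definition}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. At $x=0$, the $t$-part of the Lax pair of (\ref{nls}) is
\begin{align}\label{tlab}
\phi_t=\mathsf V\phi,\qquad
\mathsf V=\begin{pmatrix}-2ik^2-i\lambda|g_0|^2 & 2kg_0+ig_1\\ \lambda(2k\bar g_0-i\bar g_1) & 2ik^2+i\lambda|g_0|^2\end{pmatrix}.
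\end{align}

\begin{definition}\label{genusdef}
A pair $\{g_0,g_1\}$ of smooth bounded functions on $\R$ has {\it finite genus} if
\begin{align}\label{Weq}
W_t=[\mathsf V,W]
\end{align}
has a smooth traceless solution of the form $W=k^N\sigma_3+\sum_{j=0}^{N-1}W_j(t)k^j$. If $\lambda=-1$, we take $W$ to be Hermitian for real $k$; this is no restriction, since $W(t,\bar k)^*$ also solves (\ref{Weq}). The polynomial $P(k)=-\det W$ does not depend on $t$. The set of pairs that arise with a given $P$ is denoted by $\mathcal F_P$.
\end{definition}

The boundary values of the theta function solutions of the focusing NLS have finite genus, the spectral curve being $y^2=P(k)$; see \cite{BBEIM,GH}. Since $P$ may have multiple zeros, single exponentials, solitons, and breathers are included as well.

\begin{definition}\label{asymdef}
A solution in the quarter plane is {\it asymptotically of finite genus} if there is a polynomial $P$ such that, for every $L>0$,
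$$\lim_{T\to\infty}\ \inf_{\{g_0^b,g_1^b\}\in\mathcal F_P}\ \sup_{|t-T|\leq L}\big(|g_0(t)-g_0^b(t)|+|g_1(t)-g_1^b(t)|\big)=0.$$
\end{definition}

No rate of convergence is required here, and the phases of the theta functions are allowed to drift. Our main result is the following.

\begin{theorem}\label{mainth}
Let $\lambda=-1$, $\alpha>0$, and $-6\alpha^2<\omega<\alpha^2$. No solution in the quarter plane with $q(0,t)-\alpha e^{i\omega t}\to0$ is asymptotically of finite genus. In particular, no pair $\{\alpha e^{i\omega t},g_1^b\}$ of finite genus is asymptotically admissible.
\end{theorem}

By (\ref{known}), the range of $\omega$ cannot be enlarged. The proof rests on the next theorem.

\begin{theorem}\label{rigidth}
Let $\lambda=\pm1$, $\alpha>0$, and $\omega\in\R$. If $\{\alpha e^{i\omega t},c(t)e^{i\omega t}\}$ has finite genus, then $\im c(t)$ is constant.
\end{theorem}

The third theorem shows that periodic behavior is nevertheless possible in the range (\ref{range}).

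\begin{theorem}\label{existth}
There is an $\epsilon_0>0$ with the following property. Let $\lambda=-1$, $\alpha>0$, and $\omega=(-6+\epsilon)\alpha^2$ with $0<\epsilon<\epsilon_0$. Then there is a real-analytic function $c(t)$ of period $2\pi/\nu$, where $\nu=(6\sqrt3+O(\epsilon))\alpha^2$, such that
\begin{align}\label{cexp}
c(t)=i\alpha\sqrt{2\alpha^2-\omega}+\alpha^2\Big(\frac{\epsilon}{8}\Big)^{3/2}\Big(i\cos\nu t-\frac{5}{3\sqrt3}\sin\nu t\Big)+O(\alpha^2\epsilon^2)
\end{align}
and such that $\{\alpha e^{i\omega t},c(t)e^{i\omega t}\}$ is asymptotically admissible, with errors that decay faster than every power of $t$. This pair does not have finite genus.
\end{theorem}

\begin{remark}
Theorem \ref{existth} continues the branch (\ref{knownb}) past its endpoint. We do not prove that the new branch extends over all of (\ref{range}), nor that it attracts other solutions. Theorem \ref{mainth}, in contrast, applies to every solution and to the whole interval.
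\end{remark}

\section{Eigenfunctions and spectral functions}\label{eigensec}
We write $k=k_1+ik_2$ and $c=c_1+ic_2$, and let $\C_+=\{k_2>0\}$.

\subsection{The $t$-part}
Set $h_j=g_je^{-i\omega t}$. The substitution $\phi=e^{i\omega t\sigma_3/2}\psi$ turns (\ref{tlab}) into
\begin{align}\label{tpart}
\psi_t=V\psi,\qquad V=\begin{pmatrix}-iZ&p\\ \tilde p&iZ\end{pmatrix},
\end{align}
where
$$Z=2k^2+\tfrac\omega2+\lambda|h_0|^2,\qquad p=2kh_0+ih_1,\qquad \tilde p=\lambda(2k\bar h_0-i\bar h_1).$$
Let $\Psi(t,k)$ be the fundamental solution with $\Psi(0,k)=I$. It is entire in $k$ and has determinant one. If $\lambda=-1$, then $\Psi(t,\bar k)^*=\Psi(t,k)^{-1}$. For a vector solution, the quotient $m=\psi_1/\psi_2$ satisfies
\begin{align}\label{riccati}
m_t=-2iZm+p-\tilde pm^2,\qquad \partial_t\log\psi_2=iZ+\tilde pm.
\end{align}
The first of these equations has exactly one formal solution in negative powers of $k$,
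\begin{align}\label{formal}
\hat m=\frac{h_0}{2ik}+\frac{h_1}{4k^2}+\cdots.
\end{align}
If $h_0=\alpha$ and $h_1=c(t)$, then
\begin{align}\label{detV}
Z^2-p\tilde p=4k^4+2\omega k^2+4\lambda\alpha c_2k+\Big(\frac\omega2+\lambda\alpha^2\Big)^2-\lambda(c_1^2+c_2^2).
\end{align}

\subsection{A complex rotation}
Let $\lambda=-1$, $h_0=\alpha$, and $h_1=c(t)$. Fix $d\in\R$ and write $c=\xi+i(d+\eta)$ with $\xi(t),\eta(t)$ real. Then $V=-iZ\sigma_3+i(2\alpha k-d-\eta)\sigma_2+i\xi\sigma_1$. Define
\begin{align}\label{Edef}
E(k)=Z^2+(2\alpha k-d)^2=4k^4+2\omega k^2-4\alpha dk+\Big(\frac\omega2-\alpha^2\Big)^2+d^2.
\end{align}
If $\zeta^2=E(k)\neq0$, choose $\vartheta\in\C$ with $\zeta\cos\vartheta=Z$ and $\zeta\sin\vartheta=2\alpha k-d$. The matrix $S=e^{-i\vartheta\sigma_1/2}$ does not depend on $t$, and
\begin{align}\label{rotated}
S^{-1}VS=-i\zeta\sigma_3+\begin{pmatrix}i\eta\sin\vartheta&i\xi-\eta\cos\vartheta\\ i\xi+\eta\cos\vartheta&-i\eta\sin\vartheta\end{pmatrix}.
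\end{align}
When $\eta\equiv0$, the right-hand side depends on $k$ only through $\zeta$.

\begin{remark}
Theorem \ref{rigidth} has no analog for $\re c$. Let $\eta\equiv0$ and $V_0=V-i\xi\sigma_1$. If $\ddot\xi=4\mu\xi-2\xi^3$ with $\mu\in\R$, then $(E+\mu-\frac12\xi^2)V_0+i\xi E\sigma_1+\frac i2\dot\xi\sigma_1V_0$ is a polynomial solution of $W_t=[V,W]$. Thus the Neumann value of a finite-genus pair with $g_0=\alpha e^{i\omega t}$ can involve elliptic functions.
\end{remark}

\subsection{Pairs of finite genus}
After conjugation by $e^{i\omega t\sigma_3/2}$, the matrix $W$ of Definition \ref{genusdef} satisfies $W_t=[V,W]$. Let $F=W_{11}$, $G=W_{12}$, and $H=W_{21}$. Then $F$ is monic of degree $N$, the degrees of $G$ and $H$ are less than $N$, and
\begin{align}\label{FGH}
\dot G=-2iZG-2pF,\qquad \dot H=2iZH+2\tilde pF,\qquad F^2+GH=P.
\end{align}
For large $k$, let $y=\sqrt P\sim k^N$. By (\ref{FGH}), $G/F=ip/Z+O(k^{-3})$ and $H/F=i\tilde p/Z+O(k^{-3})$. Hence $F/y=1+\lambda|h_0|^2/(2k^2)+O(k^{-3})$, and
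\begin{align}\label{Adef}
A(t,k):=-i\Big(2k^2+\frac\omega2\Big)\frac{W(t,k)}{y}=V(t,k)+O(k^{-1}),\qquad k\to\infty.
\end{align}
So $V$ is the polynomial part of $A$, and for fixed $P$ the coefficients of $W$ solve an autonomous polynomial ODE.

If $\lambda=-1$, then $F^2+|G|^2=P$ on $\R$, so these coefficients are bounded in terms of $P$. It follows that $\mathcal F_P$ is compact with respect to locally uniform convergence. It is also invariant under time translations and constant phase rotations.

\begin{lemma}\label{gammalemma}
Let $\lambda=-1$ and $\mathcal F_P\neq\emptyset$. There is a continuous function $\gamma:\C\to[0,\infty)$ with the following properties.

$(a)$ Let $P(k)\neq0$. For each pair in $\mathcal F_P$, equation (\ref{tpart}) has solutions $\psi_+$ and $\psi_-$ such that the angle between them is bounded below and
$$|\psi_\pm(t+L)|=e^{\pm\gamma(k)L+o(L)}|\psi_\pm(t)|,\qquad L\to\infty.$$
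Both statements are uniform with respect to $t$ and the pair.

$(b)$ Locally, $\gamma$ is the modulus of the imaginary part of a nonconstant convergent Puiseux series, and it is harmonic where it is positive. It vanishes on $\R$, and $\gamma(\bar k)=\gamma(k)$. Outside a large disk, its zero set consists of four curves asymptotic to the half-axes.
\end{lemma}
\begin{proof}
Let $(k,y)$ be a point with $y^2=P(k)\neq0$. The matrix $\Psi(L,k)$ maps the $y$-eigenline of $W(0,k)$ onto that of $W(L,k)$. Let $e^{L\ell_L(k,y)}$ be the factor by which it multiplies lengths on this line. The eigenprojections $\frac12(I+W/y)$ are analytic in $k$ and locally bounded, uniformly over $\mathcal F_P$. This gives the bound on the angle. It also shows that we can locally choose analytic eigenvectors at times $0$ and $L$ whose lengths are bounded above and below. Thus $\ell_L$ differs locally from a harmonic function by $O(1/L)$. Moreover, $|\ell_L|\leq C(1+|k|^2)$.

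Hence any sequence of pairs and of times $L\to\infty$ has a subsequence along which $\ell_L$ converges to a harmonic function $\ell$. Being locally bounded, $\ell$ extends to the finite part of the normalization of the curve $y^2=P(k)$. We have $\ell(k,-y)=-\ell(k,y)$ because $\det\Psi=1$, and $\ell=0$ for real $k$ because $\Psi$ is then unitary. On the sheet where $y\sim-k^N$, the eigenline has $m=G/(y-F)=O(k^{-1})$, so (\ref{riccati}) gives $\ell=-\im(2k^2)+O(1)$.

The difference of two such limits is a bounded harmonic function which vanishes over $\R$, and is therefore zero. So $\ell_L\to\ell$ uniformly over $\mathcal F_P$. We set $\gamma=|\ell|$. Part $(a)$ follows by translation invariance, and part $(b)$ follows from the properties of $\ell$ and the symmetry of $\Psi$.
\end{proof}

\subsection{The spectral functions $a$ and $b$}
Let $\lambda=-1$ and let $q$ be a solution in the quarter plane. For $k_2\geq0$, let $\mu(x,t,k)$ be the solution of
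$$\partial_x\mu_1=-2ik\mu_1+q\mu_2,\qquad\partial_x\mu_2=-\bar q\mu_1$$
which tends to $(0,1)^T$ as $x\to\infty$, and write $\mu(0,t,k)=(b,a)^T$. It is well known \cite{FIS} that
\begin{align}\label{phidef}
\phi(t,k)=e^{2ik^2t}\big(b(t,k),a(t,k)\big)^T
\end{align}
is a nowhere vanishing solution of (\ref{tlab}) which is analytic in $\C_+$. Since $\partial_x|\mu|^2=4k_2|\mu_1|^2\geq0$, we have
\begin{align}\label{able1}
|a|^2+|b|^2\leq1,\qquad k\in\C_+.
\end{align}

We also need a converse. It is a version of the principle that the global relation is sufficient \cite{FIS}, without hypotheses on the zeros of $a$. Let $\mathcal A$ be the algebra of functions which are analytic in $\C_+$ and smooth on $\overline{\C}_+\cup\{\infty\}$, where $1/k$ is the coordinate at infinity.

\begin{lemma}\label{converselemma}
Let $\lambda=-1$ and let $g_0,g_1$ be smooth on $[0,\infty)$. Suppose that (\ref{tlab}) has a solution of the form (\ref{phidef}), where $a$ and $b$ are smooth functions of $t$ with values in $\mathcal A$, have no common zeros, and satisfy $(b,a)=(0,1)$ at $k=\infty$. Then $g_0$ and $g_1$ are the boundary values of a solution in the quarter plane.
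\end{lemma}
\begin{proof}
For real $k$, the quantity $|a|^2+|b|^2$ does not depend on $t$. After division by an outer function we may assume that it equals one.

There are $\tilde a,\tilde b\in\mathcal A$, smooth in $t$, with $\tilde aa-\tilde bb=1$. Indeed, for fixed $t$ we can solve this equation in the disk algebra, approximate the solution by elements of $\mathcal A$, and divide by the resulting zero-free left-hand side. The same division works for nearby $t$, and a partition of unity in $t$ completes the construction. Subtracting a multiple of $(b,a)$ from $(\tilde a,\tilde b)$, we arrange that $(\tilde a,\tilde b)=(1,0)$ at infinity. For real $k$,
\begin{align}\label{bezout}
\mathsf F:=\begin{pmatrix}\tilde a&b\\ \tilde b&a\end{pmatrix}=\begin{pmatrix}\bar a&b\\-\bar b&a\end{pmatrix}\begin{pmatrix}1&0\\ r&1\end{pmatrix},\qquad r:=\bar b\tilde a+\bar a\tilde b.
\end{align}
The function $r$ is smooth on $\R\cup\{\infty\}$ and vanishes at infinity. Thus
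$$\Gamma(x,t)=\frac1\pi\int_\R r(t,k)e^{2ikx}dk,\qquad x>0,$$
is a smooth function of $t$ with values in $\mathcal S([0,\infty))$. The first factor on the right of (\ref{bezout}), multiplied from the right by $e^{-2ik^2t\sigma_3}$, solves (\ref{tlab}). Therefore $r_t-4ik^2r=[\mathsf F^{-1}(\mathsf F_t-\mathsf V\mathsf F)]_{21}$. The right-hand side is analytic and of polynomial growth in $\C_+$. Hence $i\Gamma_t=\Gamma_{xx}$ for $x>0$.

For $x\geq0$, we seek $a^x-1$ and $b^x$ in the Hardy space $H^2(\C_+)$ such that
\begin{align}\label{marchenko}
\overline{a^x}-1+re^{2ikx}b^x\in H^2(\C_+),\qquad -\overline{b^x}+re^{2ikx}a^x\in H^2(\C_+).
\end{align}
This is the Fourier transform of the Marchenko system of the focusing NLS, and it involves only the values of $\Gamma$ on $(x,\infty)$. We recall the following facts, see \cite[Part I, Chapter II]{FT}. The system is uniquely solvable. The potential $q(x)=\lim_{k\to\infty}2ikb^x$ is of Schwartz class and depends smoothly on $\Gamma$, and $(b^x,a^x)^T$ is the associated function $\mu$. If $\Gamma$ is a Schwartz solution of $i\Gamma_t=\Gamma_{xx}$ on the whole line, then $q$ solves the focusing NLS.

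At a given time, $q$ and $q_t$ on $x\geq0$ depend only on $\Gamma$ and $\Gamma_t$ on $x\geq0$. Extending $\Gamma$ at that time to a Schwartz function on the line, we conclude that our $q$ solves (\ref{nls}). By (\ref{bezout}), the solution of (\ref{marchenko}) at $x=0$ is $(b,a)$. The $x$-part then gives $b/a=q(0,t)/(2ik)+q_x(0,t)/(4k^2)+\cdots$. Comparison with (\ref{formal}) identifies the boundary values.
\end{proof}

\section{Proof of Theorem \ref{rigidth}}\label{rigidsec}
Let $h_0=\alpha$ and $h_1=c(t)$, and let $W$ be as in (\ref{FGH}).

\subsection{Continuation to complex time}
The first lemma uses the standard solution of Lax equations by Birkhoff factorization, cf.\ \cite{SW}.

\begin{lemma}\label{merolemma}
The functions $c_1$ and $c_2$ and the coefficients of $W$ extend to meromorphic functions of finite order on the complex $t$-plane. All residues of $c_2$ are zero.
\end{lemma}
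\begin{proof}
Choose $r_0$ such that the matrix $A$ in (\ref{Adef}) is analytic for $|k|\geq r_0$, and put $e_t=e^{tA(0,k)}$. For real $t$, let $Y=\Psi e_{-t}$. Since $A(t,k)=\Psi A(0,k)\Psi^{-1}$, we have
\begin{align}\label{Yeq}
Y_t=-(A-V)Y,\qquad Y(0,k)=I.
\end{align}
Hence $Y=I+Y_1(t)/k+Y_2(t)/k^2+\cdots$ for $|k|>r_0$. Moreover, $\det Y=1$ and $W(t,k)=YW(0,k)Y^{-1}$.

Let $C_+$ and $C_-$ be the projections onto the nonnegative and the negative powers of $k$ in the space of matrix-valued $L^2$ functions on $|k|=2r_0$. Since $Ye_t=\Psi$ is entire,
$$Y-\mathcal K(t)Y=I,\qquad\text{where}\quad\mathcal K(t)X=C_-\big(C_+(Xe_t)e_{-t}\big).$$
The operator $\mathcal K(t)$ is entire in $t$, and $\mathcal K(0)=0$. The $n$th Fourier coefficient of $e_{\pm t}$ on the circle is $O(e^{C|t|}2^{-|n|})$. Thus the singular values of $\mathcal K(t)$ satisfy $s_n\leq Ce^{C|t|}2^{-n/4}$, and $\prod_n(1+s_n)\leq e^{C(1+|t|)^2}$. This product bounds both $\det(1-\mathcal K)$ and the entire operator function $\det(1-\mathcal K)(1-\mathcal K)^{-1}$, see \cite[Chapter V]{GK}. Therefore each $Y_j(t)$ is a quotient of entire functions of order at most two. The coefficients of $W$, and by (\ref{Adef}) also $c_1$ and $c_2$, are polynomials in the entries of finitely many $Y_j$.

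Finally, write $A=V+A_1/k+\cdots$. The coefficient of $k$ in the identity $A^2=-(2k^2+\omega/2)^2I$ gives $(A_1)_{11}=i\lambda\alpha c_2$, in view of (\ref{detV}). So (\ref{Yeq}) yields $\frac{d}{dt}(Y_1)_{11}=-i\lambda\alpha c_2$. Being the derivative of a meromorphic function, $c_2$ has no residues.
\end{proof}

By analytic continuation, (\ref{detV}) and (\ref{FGH}) hold for complex $t$, with
$$p=2\alpha k-c_2+ic_1,\qquad\tilde p=\lambda(2\alpha k-c_2-ic_1).$$

\subsection{A pointwise estimate}
Let $\mathcal N(t)$ be the maximum of $|\dot w/w|$ over those coefficients $w$ of $G$ and $H$ which do not vanish identically.

\begin{lemma}\label{pointlemma}
Outside a discrete subset of $\C$, we have $|c_2(t)|\leq C(1+\mathcal N(t))^{3/2}$.
\end{lemma}
\begin{proof}
We exclude the zeros and poles of the coefficients $w$ and the poles of $W$. Let $\Lambda=\max(|c_2|^{1/3},|c_1^2+c_2^2|^{1/4})$. If the lemma is false, there is a sequence of points $t$ along which $\Lambda^2/(1+\mathcal N)\to\infty$.

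For a polynomial $f=\sum f_jk^j$, let $\|f\|=\sum|f_j|\Lambda^j$. For polynomials of bounded degree, $\|f\|\|g\|\leq C\|fg\|$ with $C$ independent of $\Lambda$. Since $\|F\|\geq\Lambda^N$ and $\|P\|\leq C\Lambda^{2N}$, it follows that
$$\|G\|\|H\|\leq C\|P-F^2\|\leq C\|F\|^2.$$
By (\ref{FGH}), $4p\tilde pF^2=(2iZG+\dot G)(2iZH-\dot H)$. Using $GH=P-F^2$, we rewrite this as
$$(Z^2-p\tilde p)F^2-Z^2P=\tfrac14\dot G\dot H-\tfrac i2Z(\dot GH-G\dot H).$$
The norm of the right-hand side is at most $C(\mathcal N^2+\mathcal N\Lambda^2)\|F\|^2=o(\Lambda^4\|F\|^2)$. We substitute $k=\Lambda z$, divide by $\Lambda^4\|F\|^2$, and pass to a subsequence. By (\ref{detV}), the limit is a polynomial identity
$$(4z^4+\beta_1z+\beta_0)F_*(z)^2=\beta_2z^{2N+4},$$
where $F_*\not\equiv0$ and $(\beta_0,\beta_1)\neq(0,0)$. The left-hand side is a nonzero polynomial with a nonzero root. This is a contradiction.
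\end{proof}

\subsection{Conclusion}
Near any point $t_0$ we have $\mathcal N=O(|t-t_0|^{-1})$. By Lemma \ref{pointlemma}, the poles of $c_2$ are therefore at most simple. Their residues vanish, so $c_2$ is entire.

For a meromorphic function $w\not\equiv0$ of finite order, Nevanlinna's lemma on the logarithmic derivative states that the mean of $\log^+|\dot w/w|$ over $|t|=r$ is $O(\log r)$, see \cite[Chapter 2]{H}. By Lemma \ref{pointlemma}, the same holds for the mean of $\log^+|c_2|$. Hence $c_2$ is a polynomial. It is bounded on $\R$, so it is constant. \qed

\section{Proof of Theorem \ref{mainth}}\label{proofsec}
Let $\lambda=-1$. Suppose that $q$ is asymptotically of finite genus with polynomial $P$, and that $g_0-\alpha e^{i\omega t}\to0$. We show that $\omega\geq\alpha^2$ or $\omega\leq-6\alpha^2$. Let $\gamma$ be the function of Lemma \ref{gammalemma}.

\subsection{The domains $D_j$}
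\begin{lemma}\label{ulemma}
There is a continuous superharmonic function $u$ on $\C_+$ with $|u|=\gamma$ and $u\geq4k_1k_2$.
\end{lemma}
\begin{proof}
With $\phi$ as in (\ref{phidef}), let $u_T(k)=-T^{-1}\log|\phi(T,k)|$. This function is superharmonic, and $u_T\geq4k_1k_2$ by (\ref{able1}). Since $g_0$ and $g_1$ are bounded, $u_T$ is locally bounded uniformly for $T\geq1$.

Fix $k$ with $P(k)\gamma(k)\neq0$, and let $0<\epsilon<\gamma(k)$. For a nonzero solution $\psi$ of (\ref{tpart}), put $\Delta(t)=\log|\psi(t+L)|-\log|\psi(t)|$. By Lemma \ref{gammalemma}$(a)$, we can choose $L$ such that
\begin{align}\label{threepoint}
|\Delta(t)|<(\gamma+\epsilon)L,\qquad\max\{\Delta(t),-\Delta(t-L)\}>(\gamma-\epsilon)L
\end{align}
for all pairs in $\mathcal F_P$, all $\psi$, and all $t$, even with $\epsilon/2$ in place of $\epsilon$. To see this, decompose $\psi$ along $\psi_\pm$ and consider the larger component at time $t$. By Definition \ref{asymdef} and Gronwall's inequality, (\ref{threepoint}) also holds for $\phi$ when $t$ is large.

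If $\Delta(nL)>(\gamma-\epsilon)L$ for one large integer $n$, then (\ref{threepoint}) gives the same inequality for all larger $n$. Otherwise $\Delta(nL)<-(\gamma-\epsilon)L$ for all large $n$. Since $\epsilon$ is arbitrary, $u_T(k)$ converges to $\gamma(k)$ or to $-\gamma(k)$.

Thus $u_T$ converges in $L^1_{\mathrm{loc}}$ to a superharmonic function $u$ with $|u|=\gamma$ almost everywhere. Superharmonic functions lie in $W^{1,1}_{\mathrm{loc}}$, so the sign $u/\gamma$ is constant on each component of $\C_+\cap\{\gamma>0\}$. Hence $u$ is continuous.
\end{proof}

By the maximum principle, every component of $\{\gamma>0\}$ is unbounded. Let $D_j$ be the component which contains the points far out on the bisector of the $j$th quadrant. By Lemma \ref{gammalemma}$(b)$ there are no other components, and $D_1,D_2\subset\C_+$.

On $D_1$ we have $u=\gamma$, because $u\geq4k_1k_2$. If also $u=\gamma$ on $D_2$, then $u$ would be a nonnegative superharmonic function on $\C_+$ which has zeros without vanishing identically. This is impossible. Hence $D_1\neq D_2$. By symmetry, all four domains are distinct, and
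\begin{align}\label{D1}
D_1=\{k\in\C_+\,|\,u(k)>0\}.
\end{align}

\subsection{The image of the spectrum}
Since $\mathcal F_P$ is compact, a sequence of time translates of $\{g_0,g_1\}$ converges to a pair in $\mathcal F_P$. After a constant phase rotation, this pair has the form $\{\alpha e^{i\omega t},c(t)e^{i\omega t}\}$. By Theorem \ref{rigidth}, $\im c$ equals a constant $d$. So (\ref{rotated}) holds with $\eta\equiv0$, and the exponential growth rate of solutions depends only on the value of the quartic (\ref{Edef}). By continuity,
$$\gamma(k)=\hat\gamma(E(k)),\qquad k\in\C,$$
for a continuous function $\hat\gamma$.

Let $\mathcal T=\{\hat\gamma=0\}$ and $\mathcal U=\C\setminus\mathcal T$. The set $\mathcal T$ contains $[0,\infty)$, because $-i\zeta\sigma_3+i\xi\sigma_1$ is anti-Hermitian for real $\zeta$. By Lemma \ref{gammalemma}$(b)$, it is a finite graph, it is symmetric with respect to $\R$, and it coincides with the positive real axis outside a large disk.

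Each $D_j$ is mapped properly by $E$ onto the component of $\mathcal U$ that contains the large negative numbers. Hence $\mathcal U$ is connected. The four degrees add up to four, so each map $E:D_j\to\mathcal U$ is conformal. In particular,
\begin{align}\label{critvals}
\text{all critical values of $E$ belong to $\mathcal T$.}
\end{align}

\begin{lemma}\label{treelemma}
$\mathcal T=[E_0,\infty)$, where $E_0\leq0$ is a critical value of $E$.
\end{lemma}
\begin{proof}
The graph $\mathcal T$ has no cycles, since $\mathcal U$ is connected. It has no bounded components either. Indeed, a Jordan curve in $\mathcal U$ lifts to a Jordan curve in $D_1$. By (\ref{D1}) and the minimum principle, the interior of the lifted curve lies in $D_1$. So the interior of the original curve lies in $\mathcal U$. Thus $\mathcal T$ is a tree with one unbounded edge.

Let $e$ be an endpoint of this tree, and let $B$ be a small disk about $e$ for which $B\setminus\mathcal T$ is connected. The lift of $B\setminus\mathcal T$ to $D_1$ lies in one component $\tilde B$ of $E^{-1}(B)$. This component contains a single preimage $k_e\in\bar D_1$ of $e$. Suppose that $E'(k_e)\neq0$. Then $E:\tilde B\to B$ is bijective, so $\tilde B\subset\bar D_1$. Hence $\tilde B$ is an open subset of $\C_+$ on which $u\geq0$, while $u(k_e)=0$. This contradicts the minimum principle. We conclude that $k_e$ is a critical point of $E$ in $\overline{\C}_+$.

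If $e$ were not real, then $\bar e$ would be a second endpoint. The points $k_e$ and $k_{\bar e}$ would be two distinct roots in $\C_+$ of the real cubic $E'$, which is impossible. So all endpoints are real. The unique path in $\mathcal T$ from a real endpoint to infinity is mapped to itself by complex conjugation, and is therefore real. Since $\mathcal T$ is the union of these paths, it is a half-line.
\end{proof}

\subsection{Conclusion}
By (\ref{critvals}) and Lemma \ref{treelemma}, the critical values of $E$ are real, and the smallest of them is $E_0\leq0$. There are two cases.

\subsubsection{$E$ has a nonreal critical point $\kappa$}
Since $E(\kappa)$ is real, we have $E(k)-E(\kappa)=4(k-\kappa)^2(k-\bar\kappa)^2$. The absence of a cubic term in (\ref{Edef}) forces $\re\kappa=0$. Hence $d=0$ and
$$E(k)=\Big(2k^2+\frac\omega2\Big)^2+\alpha^2(\alpha^2-\omega).$$
The smallest critical value is $\alpha^2(\alpha^2-\omega)$, so $\omega\geq\alpha^2$.

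\subsubsection{All critical points of $E$ are real}
On $\R$, the polynomial $E=Z^2+(2\alpha k-d)^2$ is nonnegative. Hence $E_0=0$, and $Z$ and $2\alpha k-d$ have a common real zero $K$. Then $\omega=2\alpha^2-4K^2$ and
$$E(k)=4(k-K)^2\big((k+K)^2+\alpha^2\big),\qquad E'(k)=8(k-K)(2k^2+2Kk+\alpha^2).$$
The roots of $E'$ are real only if $K^2\geq2\alpha^2$, that is, only if $\omega\leq-6\alpha^2$.

In neither case does $\omega$ satisfy (\ref{range}), and Theorem \ref{mainth} follows. \qed

\section{Proof of Theorem \ref{existth}}\label{existsec}
By scaling, we may assume that $\alpha=1$. We first construct a periodic function $c$ and a periodic solution $m^b$ of the Riccati equation (\ref{riccati}) which has no branch points to the right of a certain curve $\Sigma$. We then use $\Sigma$ to prove admissibility. The removal of resonances in the first step is related to the formal scheme of \cite{LF2}.

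Write $\omega=2-4K^2$ and take $d=2K$ in (\ref{Edef}). For $k_1>-K$, and for all large $k$, the quantities in (\ref{rotated}) are
$$X=\sqrt{(k+K)^2+1}\sim k,\qquad\zeta=2(k-K)X,\qquad\cos\vartheta=\frac{k+K}{X},\qquad\sin\vartheta=\frac1X.$$
We have $\re\cos\vartheta>0$ for $k_1>-K$, and
\begin{align}\label{zetaprime}
\zeta'(k)=\frac{4(k+K/2)^2+2-K^2}{X}.
\end{align}
The value $\omega=-6$ corresponds to $K_*=\sqrt2$. We set $k_*=-1/\sqrt2$ and $\nu_*=6\sqrt3$, and write $\zeta_*$ for $\zeta$ at $K=K_*$. Then $\zeta_*(k_*)=-\nu_*/2$.

\subsection{Removal of the simple resonances}
By (\ref{zetaprime}), $\zeta_*$ increases along $[k_*,\infty)$, while both $\re\zeta_*$ and $\im\zeta_*$ decrease along the ray $k_*+i[0,\infty)$. Since $\zeta_*\sim2k^2$, it maps the closed quadrant $\{k_1\geq k_*,\ k_2\geq0\}$ bijectively onto a set which contains $\R$. So for each $j\in\Z$, the function $j\nu_*+2\zeta_*$ has exactly one zero $\kappa_j$ in this quadrant. This zero is simple, except that $\kappa_1=k_*$ is triple. We note that $\kappa_{-1}=3/\sqrt2$.

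Choose $r$ large and then $\rho>0$ small, and let
$$\mathcal O=\Big\{k_1>k_*-\frac\rho2,\ k_2>-\frac\rho2,\ |k-k_*|>\rho\Big\}\cup\Big\{|k|>r,\ -\frac\pi8<\arg k<\frac{5\pi}8\Big\}.$$
Then $\kappa_j$ is the only zero of $j\nu_*+2\zeta_*$ in $\mathcal O$ for $j\neq1$, there is no zero for $j=1$, and
\begin{align}\label{divisor}
|j\nu_*+2\zeta_*(k)|\geq C^{-1}(1+|j|+|k|^2),\qquad k\in\partial\mathcal O,\quad j\in\Z.
\end{align}
Let $\theta=\nu t$, and let $\xi$ and $\eta$ be $2\pi$-periodic in $\theta$. The Riccati equation of the system (\ref{rotated}) is
\begin{align}\label{neq}
\nu n_\theta+2i(\zeta-\eta\sin\vartheta)n-(i\xi-\eta\cos\vartheta)+(i\xi+\eta\cos\vartheta)n^2=0.
\end{align}
Let $\mathcal X$ be the Banach algebra of series $f=\sum_jf_j(k)e^{ij\theta}$ with $f_j$ analytic in $\mathcal O$ and $\sum_je^{|j|}\sup|f_j|<\infty$. Let $\mathcal X^1$ be the space obtained by replacing $|f_j|$ with $(1+|j|+|k|^2)|f_j|$. Let $\mathcal Y\subset\mathcal X$ consist of the real-valued elements that do not depend on $k$.

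\begin{lemma}\label{iftlemma}
For real $(\mathsf a,\nu,K)$ near $(0,\nu_*,K_*)$, equation (\ref{neq}) has a solution $(n,\xi,\eta)\in\mathcal X^1\times\mathcal Y^2$ which is real-analytic in these parameters and of size $O(\mathsf a)$. It satisfies
\begin{align}\label{firstorder}
\eta=2\mathsf a\cos\theta+O(\mathsf a^2),\qquad\xi=-2\mathsf a\mathsf c\sin\theta+O(\mathsf a^2),
\end{align}
where $\mathsf c$ is the value of $\cos\vartheta$ at the real root of $\zeta=\nu/2$ near $\kappa_{-1}$.
\end{lemma}
\begin{proof}
The left-hand side of (\ref{neq}), together with the Fourier coefficient $\eta_1$, defines a real-analytic map into $\mathcal X\times\C$. To invert its derivative with respect to $(n,\xi,\eta)$ at the origin, for $\nu=\nu_*$ and $K=K_*$, we must solve
$$i(j\nu_*+2\zeta_*)n_j=f_j+i\xi_j-\eta_j\cos\vartheta,\qquad j\in\Z,$$
with $f\in\mathcal X$ and $\eta_1$ given. For $j\neq1$, the right-hand side has to vanish at $\kappa_j$.

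Recall that $\xi_{-j}=\bar\xi_j$ and $\eta_{-j}=\bar\eta_j$. For $j\neq\pm1$, the conditions for $j$ and $-j$ form a linear system for $(\xi_j,\eta_j)$. Up to a constant factor, its determinant is $\cos\vartheta(\kappa_j)+\overline{\cos\vartheta(\kappa_{-j})}$. This number has positive real part and tends to $2$ as $|j|\to\infty$. The remaining condition, for $j=-1$, determines $\xi_1$. Thus $\xi,\eta\in\mathcal Y$ are uniquely determined. The maximum principle, applied to $n_j$ and $k^2n_j$, shows together with (\ref{divisor}) that $n\in\mathcal X^1$.

We can therefore apply the implicit function theorem with $\eta_1=\mathsf a$. To first order in $\mathsf a$, only the harmonics $\pm1$ occur, and $i\xi_{-1}=\mathsf c\eta_{-1}$. This gives (\ref{firstorder}).
\end{proof}

Put $c=\xi+i(2K+\eta)$ and $\tau=2\pi/\nu$. From now on, $V^b$ and $\Psi$ refer to this $c$. For $k\in\mathcal O$, the line spanned by $S(n,1)^T$ contains a Floquet solution of (\ref{tpart}). Its multiplier is $e^{i\Omega\tau}$, where $\Omega=\zeta+O(\mathsf a)$. Let $m^b(t,k)$ be the quotient of its components.

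As $k\to\infty$ in $\mathcal O$, the function $m^b$ and all its $t$-derivatives are $O(k^{-1})$. By iteration of (\ref{riccati}), $m^b$ then has the asymptotic expansion (\ref{formal}).

\subsection{The triple resonance}
It remains to study the disk $\mathcal B=\{|k-k_*|<2\rho\}$, in which $\delta:=\zeta+\nu/2$ is small. We apply the change of variables $e^{i\nu t\sigma_3/2}$ to the system (\ref{rotated}). The new coefficient matrix is $\tau$-periodic and of size $O(|\delta|+|\mathsf a|)$. Its monodromy matrix has the form $e^{\tau B(k)}$, where $B$ is small, traceless, and analytic in $k$ and the parameters.

To first order, $B$ is the mean of the coefficient matrix, and $B=-i\delta\sigma_3$ for $\mathsf a=0$. So (\ref{firstorder}) gives
$$B=\begin{pmatrix}-i\delta&-\mathsf a\chi\\ \mathsf a\chi&i\delta\end{pmatrix}+O\big(|\mathsf a|(|\mathsf a|+|\delta|)\big),\qquad\chi(k):=\cos\vartheta(k)+\mathsf c.$$
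Hence $D:=\det B$ satisfies
\begin{align}\label{Dexp}
D=\delta^2+\mathsf a^2\chi^2+O\big(|\mathsf a|(|\mathsf a|+|\delta|)^2\big).
\end{align}
The function $D$ is real for real $k$. By Rouch\'e's theorem it has six zeros in $\mathcal B$. On $\mathcal B\cap\mathcal O$, the number $\Omega+\nu/2$ is the square root of $D$ which is close to $\delta$.

At the base point we have $\mathsf c=5/(3\sqrt3)$, and the values of $\chi$ and $\chi'=X^{-3}$ at $k_*$ are $\chi_*=8/(3\sqrt3)$ and $(2/3)^{3/2}$. Let $\beta=\frac43\sqrt{2/3}$. We introduce a small parameter $s>0$ and new variables $z,\sigma,\varrho$ by
$$K^2=2-4s^2,\qquad k=-\frac K2+sz,\qquad\frac\nu2=-\zeta\Big(-\frac K2\Big)+\beta s^3\sigma,\qquad\mathsf a=\frac{\beta s^3\varrho}{\chi_*}.$$
Then $\omega=-6+16s^2$. By (\ref{zetaprime}), $\delta=\beta s^3(z^3+3z+\sigma+O(s))$ for bounded $z$. Therefore $\tilde D:=D/(\beta s^3)^2$ is analytic in $(z,\sigma,\varrho,s)$, and
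\begin{align}\label{Dtilde}
\tilde D=\big(z^3+3z+\sigma+O(s)\big)^2+\varrho^2\frac{\chi(k)^2}{\chi_*^2}+O(s^3).
\end{align}
For $(\sigma,\varrho,s)=(0,2,0)$, this reduces to $(z^2+1)^2(z^2+4)$.

We now choose $\sigma$ and $\varrho$ so that the double zero at $z=i$ persists. The function $\tilde D$ has a nondegenerate critical point near $i$. At $(0,2,0)$, the derivatives of the critical value with respect to $\sigma$ and $\varrho$ are $4i$ and $4$, which are linearly independent over $\R$. Hence the critical value vanishes for suitable real $\sigma=O(s)$ and $\varrho=2+O(s)$. We fix these values.

Then $\mathsf a=\sqrt2s^3+O(s^4)$ and $\nu=\nu_*+O(s^2)$. Since $\epsilon=16s^2$, formula (\ref{cexp}) follows from (\ref{firstorder}). In particular, $\im c$ is not constant, so by Theorem \ref{rigidth} the pair does not have finite genus. The only zeros of $D$ of odd order in $\mathcal B$ are the simple zeros near $z=\pm2i$.

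\begin{lemma}\label{curvelemma}
For small $s>0$, there is a smooth simple curve $\Sigma$ with the following properties. It leaves a real point $k_0$ at a right angle, stays in $\C_+$, and eventually coincides with the line $k_1=-K/2$. Let $\mathcal R$ be the closed part of $\overline\C_+$ to the right of $\Sigma$. Then $\Omega$ extends analytically, and $m^b$ meromorphically, to a neighborhood of $\mathcal R$, and for some $c_0>0$,
\begin{align}\label{decay}
\im\Omega\leq-c_0k_2\quad\text{on }\Sigma.
\end{align}
Moreover, the two Floquet multipliers at $k_0$ are distinct, and $m^b(0,k_0)\neq\infty$.
\end{lemma}
\begin{proof}
Put $z=2\sinh w$, where $w=w_1+iw_2$ and $0\leq w_2\leq\pi/2$. For $s=0$, the square root of $\tilde D$ which is positive on the real axis is $2\cosh3w$, and
$$\im(2\cosh3w)=2\sinh3w_1\sin3w_2.$$
Consider the path formed by the segment from $w=-2$ to $w=1+i\pi/2$, followed by the line $w_2=\pi/2$, $w_1\geq1$. This line corresponds to $k_1=-K/2$. The branch point $z=2i$ lies to the left of the path. The above imaginary part is negative along the path, except at the initial point, where it has a simple zero, and at the saddle point $w=i\pi/3$. At the saddle point, $z=i\sqrt3$ and $\sqrt{\tilde D}=-2$.

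For $s>0$, the saddle point moves to $z_s=i\sqrt3+O(s)$. There the first term in (\ref{Dtilde}) is $O(s^2)$, and so
$$\im\tilde D(z_s)=8\sqrt3\,\frac{(2/3)^{3/2}}{\chi_*}\,s+O(s^2)=2\sqrt6\,s+O(s^2)>0.$$
Since $\sqrt{\tilde D(z_s)}$ is close to $-2$, its imaginary part is negative. Near the saddle point, we replace the path by the curve of steepest descent of $\im\sqrt{\tilde D}$ through $z_s$. This curve depends continuously on $s$ and joins the same two valleys as the original segment. Near the initial point, $\sqrt{\tilde D}$ is real on $\R$ and has a negative derivative. Thus (\ref{decay}) holds on any fixed bounded part of the path in the $z$-plane if $s$ is small, with $\Omega=-\nu/2+\sqrt D$.

For large $|z|$ and $k\in\mathcal B$, equations (\ref{zetaprime}) and (\ref{Dexp}) show that $\sqrt D/(\beta s^3z^3)$ is close to one. So $\im\Omega<0$ on that part of the vertical line. For $k_2\geq\rho$, inequality (\ref{decay}) follows from $\Omega=\zeta+O(\mathsf a)$, because $\im\zeta_*\leq-C^{-1}k_2$ on $k_*+i[\rho,\infty)$. We obtain $\Sigma$ by rounding the corners and making the path perpendicular to $\R$.

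The set $\mathcal R$ is covered by $\mathcal O$ and $\mathcal B$, and $D$ has no zero of odd order in $\mathcal R\cap\mathcal B$. Hence $\sqrt D$ is single-valued there, and the eigenline of $B$ with eigenvalue $i\sqrt D$ provides the continuation of $m^b$. The multipliers at $k_0$ are distinct because $D(k_0)$ is small and nonzero. A small shift of $k_0$ avoids a pole of $m^b(0,\cdot)$.
\end{proof}

\subsection{Admissibility}
We now fix $s$. We modify $V^b$ by a dressing transformation which removes the branch cuts of $m^b$, and then apply Lemma \ref{converselemma}.

\subsubsection{The initial quotient}
By the Borel--Ritt theorem \cite[Section 9]{W}, there is a function $m_0\in\mathcal A$ which is analytic across $\R\setminus\{k_0\}$ and has the same asymptotic series as $m^b(0,\cdot)$ at $k_0$ and at $\infty$. Let $v=(m_0,1)^T$.

For $k\in\Sigma$, let $e$ be an eigenvector of $\Psi(\tau,k)$ with eigenvalue $e^{-i\Omega\tau}$. Let $\Pi$ be the projection onto $e$ along the other eigenline, which is the line of $m^b(0,k)$. For large $k$ near $\Sigma$, the matrix (\ref{rotated}) is $-i\zeta\sigma_3+O(1)$ with $\im\zeta\leq-|k|/C$. Hence we may take $e=(1,0)^T+O(k^{-1})$ there.

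It follows that $\det(v,e)\neq0$ near both ends of $\Sigma$. We can achieve this on all of $\Sigma$ by adding to $m_0$ a small multiple of
$$\exp\big(-(ik_0-ik)^{1/4}-(ik_0-ik)^{-1/4}\big),$$
because the multiples that fail form a null set in $\C$. Define a nilpotent matrix $\mathsf N(k)$ by
$$\mathsf Nx=\frac{\det(x,e)}{\det(v,e)}\Pi v,\qquad x\in\C^2,\quad k\in\Sigma.$$
Then $(I-\mathsf N)v=(I-\Pi)v$ spans the line of $m^b(0,k)$. Moreover, $\mathsf N$ is smooth and bounded, has a bounded derivative, and vanishes to infinite order at $k_0$.

\subsubsection{The dressing}
Let $J=I-\Psi\mathsf N\Psi^{-1}$ on $\Sigma$, and let $J(t,k)=(J(t,\bar k)^*)^{-1}$ on the reflected curve $\bar\Sigma$. We have
$$\Psi(\tau,k)\mathsf N\Psi(\tau,k)^{-1}=e^{-2i\Omega\tau}\mathsf N,$$
and $\Psi=O(e^{C|k|})$ on $\Sigma$ for $0\leq t\leq\tau$. By (\ref{decay}), $J-I$ is therefore bounded on $\Sigma$ by $C_nk_2^ne^{C|k|-2c_0k_2t}$ for every $n$. Similar bounds hold for its derivatives. Consequently, for all $l$ and $n$, the norm of $k^l(J-I)$ in $H^1(\Sigma\cup\bar\Sigma)$ is $O(t^{-n})$.

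For $t\geq t_0$, with $t_0$ a large multiple of $\tau$, the RH problem
$$M_{\mathrm{left}}=M_{\mathrm{right}}J\quad\text{on }\Sigma\cup\bar\Sigma,\qquad M=I+O(k^{-1}),\quad k\to\infty,$$
thus has a unique solution, given by a Neumann series in $H^1$. This solution is smooth in $t$ and continuous up to the contour. It has determinant one and satisfies $M(t,\bar k)^*=M(t,k)^{-1}$.

The matrix $M-I$ is the Cauchy transform of a density which vanishes to infinite order at $k_0$ and at infinity. Hence the restriction of $M$ to $\R\cup\{\infty\}$ is smooth. The coefficients of its expansion at infinity decay faster than every power of $t$.

The jump of $M\Psi$ does not depend on $t$. By Liouville's theorem,
$$V:=M_tM^{-1}+MV^bM^{-1}$$
is the polynomial part of $MV^bM^{-1}$. It is traceless, anti-Hermitian for real $k$, and has leading term $-2ik^2\sigma_3$. Moreover,
$$V^2=(V^b)^2+O(k)=-\Big(2k^2+\frac\omega2\Big)^2I+O(k).$$
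The coefficients of $k^3$ and $k^2$ in this identity show that $V$ has the form (\ref{tpart}) for some smooth functions $h_0$ and $h_1$. These satisfy
\begin{align}\label{hclose}
h_0(t)=1+O(t^{-n}),\qquad h_1(t)=c(t)+O(t^{-n}),\qquad n=1,2,\dots.
\end{align}

\subsubsection{The spectral functions}
Define $m(t,k)$ as the quotient of the components of $M\Psi v$ to the left of $\Sigma$, and of $M(m^b,1)^T$ on $\mathcal R$. It solves the Riccati equation of $V$. On $\Sigma$ we have $M_{\mathrm{left}}\Psi v=M_{\mathrm{right}}\Psi(I-\mathsf N)v$, so the two definitions agree. Hence $m$ is meromorphic near every point of $\overline\C_+\setminus\{k_0\}$. As a map into the Riemann sphere, it is continuous on $\overline\C_+$. It is also smooth on $\R$, by the choice of the Taylor series of $m_0$ at $k_0$.

We next consider large $k$, with $t$ in a compact interval. In $\mathcal R$, the function $m^b$ has the expansion (\ref{formal}) associated with $V^b$. To the left of $\Sigma$, formula (\ref{rotated}) gives
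$$|\Psi(t,k)\Psi(t',k)^{-1}|\leq C|e^{2ik^2(t-t')}|,\qquad t\geq t'.$$
A truncation of (\ref{formal}), inserted in the second equation of (\ref{riccati}), yields an approximate solution of $\psi_t=V^b\psi$ with a relative error of any prescribed order in $1/k$. By Duhamel's formula and the choice of $m_0$, the quotient of the components of $\Psi v$ has the same expansion as $m^b$. On $\R$ this expansion may be differentiated in $k$ and $t$, since each derivative of $\Psi$ costs only a fixed power of $k$. Applying $M$, we find that $m=O(k^{-1})$ in $\overline\C_+$ and that $m$ is smooth at the point $\infty$ of $\R\cup\{\infty\}$.

For large $t_0$, the value $m(t_0,k_0)$ is close to $m^b(0,k_0)$ and hence finite. So $m(t_0,\cdot)$ has finitely many poles $z_1,\dots,z_l$ in $\overline\C_+$, counted with multiplicity. Let $\psi$ solve $\psi_t=V\psi$ with
$$\psi(t_0,k)=\begin{pmatrix}m(t_0,k)\\1\end{pmatrix}\prod_{j=1}^l\frac{k-z_j}{k+i}.$$
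Then $\psi$ is analytic in $\C_+$, smooth on $\R$, and nowhere zero. Define $a$ and $b$ by
$$e^{i\omega(t-t_0)\sigma_3/2}\psi=e^{2ik^2(t-t_0)}(b,a)^T.$$
For large $k$, (\ref{riccati}) gives $\partial_t\log a=-i|h_0|^2+\tilde pm$. This is bounded in $\overline\C_+$, and by (\ref{formal}) it is $O(k^{-1})$ on $\R$. Also $b=e^{i\omega(t-t_0)}ma$. Thus $a$ and $b$ are bounded analytic functions with smooth boundary values on $\R\cup\{\infty\}$, and $(b,a)=(0,1)$ at infinity.

We move the origin of time to $t_0$, which does not change $c$. Lemma \ref{converselemma} now provides a solution in the quarter plane with boundary values $h_0e^{i\omega t}$ and $h_1e^{i\omega t}$. In view of (\ref{hclose}), this proves Theorem \ref{existth}. \qed

\end{document}
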